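\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Zz}{\mathsf Z}
\newcommand{\W}{\mathsf W}
\newcommand{\uu}{\mathsf u}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Iess}{I_{\mathrm{ess}}}
\newcommand{\Ialg}{I_{\mathrm{ess}}^{\mathrm{alg}}}
\newcommand{\ep}{\varepsilon}

\title[Essential ideals of automaton groups]{Non-density of the algebraic essential ideal for automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

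\begin{abstract}
We construct a self-similar group, generated by a finite automaton, whose complex $*$-algebra has exactly one nonzero proper ideal and whose reduced $C^*$-algebra has a continuum of ideals. In particular, the algebraic essential ideal is not dense in the essential ideal. All isotropy groups of the associated groupoid are abelian. We also show that density fails for an effective ample groupoid whose isotropy groups have order at most four.
\end{abstract}

\maketitle

\section{Introduction}

The algebras of a non-Hausdorff ample groupoid $\G$ may contain nonzero functions whose support has empty interior. These functions form an ideal $\Ialg(\G)$ of $\C\G$ and an ideal $\Iess(\G)$ of $C^*_r(\G)$, called the essential, or singular, ideals. When $\G$ is minimal, effective and second countable, both quotients are simple~\cite{Nek16,CEPSS,KM,SS21}. The first ideal can often be computed by linear algebra, and one would like to recover the second as its closure. Whether this is possible was asked in~\cite{CEPSS,GNSV,BGHL}.

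The main testing ground has been the groupoids that Nekrashevych~\cite{Nek09} attached to self-similar groups over finite alphabets. For contracting groups, Gardella, Nekrashevych, Steinberg and Vdovina~\cite{GNSV} proved that the two ideals vanish together, and Gonzales and Hume~\cite{GH} strengthened this to density. More generally, density holds for amenable second countable \'etale groupoids with finite-by-nilpotent isotropy~\cite{GH}. For the vanishing problem, amenability of the groupoid has turned out to be unnecessary. Brix, Gonzales, Hume and Li~\cite{BGHL} treated all groupoids in which nets have finitely many limits, and Hume~\cite{Hume25,Hume26} characterized the vanishing of $\Iess(\G)$ whenever the isotropy groups are amenable.

The first counterexamples to density are due to Mart\'inez and Szak\'acs~\cite{MS}. One is a bundle of groups, and the other comes from a self-similar group over an infinite alphabet. Both are built from a non-amenable group fixing a unit, and approximation already fails in the supremum norm. This left the problem open for self-similar groups over finite alphabets, and for groupoids with amenable, or even finite, isotropy.

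In this paper we answer it negatively in each of these cases. We construct a group $(G,\X)$, generated by a finite automaton over nine letters, whose groupoid has abelian isotropy groups. The algebraic essential ideal is the only nonzero proper ideal of $\C(G,\X)$, but there is a continuum of closed ideals between its closure and the essential ideal (Theorem~\ref{t:main}). Thus the $*$-algebra of an automaton group can miss almost all of the ideal structure of its reduced $C^*$-algebra. The same construction gives an effective ample groupoid, with isotropy groups of order at most four, for which density fails (Theorem~\ref{t:finite}). So in the theorem of~\cite{GH}, amenability of the groupoid cannot be dropped even when the isotropy is finite. Our groupoids are necessarily non-amenable, and we do not settle the question from~\cite{GH} of whether density holds for all amenable groupoids.

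We follow~\cite{MS} in multiplying an algebraic element that is singular on part of the groupoid by a projection coming from a spectral gap. Our projection is of a different kind: it is the Kazhdan projection of a sequence of expanders, as in the work of Higson, Lafforgue and Skandalis~\cite{HLS}. The resulting element is a uniform limit of algebraic singular functions, and no isotropy group detects it. To make it singular, we arrange that it meets the generic points only through connected double covers of the expanders, where it cancels. The singular points are modeled on those of the Grigorchuk--Erschler group (see~\cite{SS23,GNSV}). The expanders are of Lubotzky--Phillips--Sarnak type~\cite{LPS}, and the use of quaternions to produce automata goes back to Glasner and Mozes~\cite{GM}.

\section{Preliminaries on groupoids and self-similar groups}\label{s:prelim}

We use the conventions of~\cite{GNSV}. Let $\G$ be a second countable ample groupoid with Hausdorff unit space, with source and range maps $\mathsf s$ and $\mathsf r$. The algebra $\C\G$ is spanned by the indicator functions of compact open bisections. It acts on $\ell^2(\G)$ by left convolution, and $C^*_r(\G)$ is its norm closure in this representation. Each $f\in C^*_r(\G)$ is identified with the function $f(\gamma)=\langle f\delta_{\mathsf s(\gamma)},\delta_\gamma\rangle$.

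\begin{df}
An element $f\in C^*_r(\G)$ is \emph{singular} if $\{\gamma\mid f(\gamma)\neq0\}$ has empty interior. The singular elements form a closed ideal, the \emph{essential ideal} $\Iess(\G)$. The \emph{algebraic essential ideal} is $\Ialg(\G)=\Iess(\G)\cap\C\G$.
\end{df}

Let $\X$ be a finite alphabet, and write $\X^*$ and $\X^\omega$ for the sets of finite and infinite words. A group $G$ of automorphisms of the rooted tree $\X^*$ is \emph{self-similar} if it contains the \emph{sections} $g|_v$ of its elements, which are defined by $g(v\eta)=g(v)g|_v(\eta)$. It is an \emph{automaton group} if it is generated by a finite set that is closed under taking sections.

The groupoid $\G(G,\X)$ consists of the germs of the maps $v\eta\mapsto ug(\eta)$ on $\X^\omega$, where $u,v\in\X^*$ and $g\in G$. It is ample, minimal and effective, and it is second countable when $G$ is countable. We write $s_u\uu_gs_v^*$ both for this map and for the indicator function of its set of germs. These functions span $\C(G,\X)=\C\G(G,\X)$, and for $x,x'\in\X$ we have
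\[
\uu_gs_x=s_{g(x)}\uu_{g|_x},\qquad s_x^*s_{x'}=\delta_{x,x'},\qquad \sum_{x\in\X}s_xs_x^*=1.
\]

The \emph{degree} $|u|-|v|$ is a continuous cocycle on $\G(G,\X)$. It gives a gauge action $T$ of $\T$ on the reduced $C^*$-algebra, with $T_\zeta(\uu_g)=\uu_g$ and $T_\zeta(s_x)=\zeta s_x$. The homogeneous components of $f\in\C(G,\X)$ are restrictions of $f$, so they are singular when $f$ is. We shall also use that the algebraic essential ideal is the unique maximal ideal of $\C(G,\X)$; see~\cite{Nek16,SS21}.

A group of automorphisms of $\X^*$ is \emph{topologically free} if no nontrivial element fixes a nonempty open subset of $\X^\omega$ pointwise. Say that a word $v$ \emph{separates} a finite set $F$ of automorphisms if the words $g(v)$, for $g\in F$, are pairwise distinct. If $F$ lies in a topologically free group, then every word has arbitrarily long extensions that separate $F$. Indeed, the points of $\X^\omega$ at which two elements of $F$ agree form a closed nowhere dense set.

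\section{Adjoining singular points to a self-similar group}\label{s:construction}

Fix a countable self-similar group $(H,\Y)$ with $d=|\Y|\geq2$, and a homomorphism $\sigma\colon H\to\Z/2$. Let $\Zz$ be an alphabet with two letters, let $\W=\{1,2,3,4\}$, and put
\[\X=\Y\sqcup\Zz\sqcup\W.\]
The letters $y$, $z$ and $w$ will denote elements of $\Y$, $\Zz$ and $\W$, respectively. Let $K=\langle a,b\rangle$ be the Klein $4$-group. It has two actions $\alpha$ and $\beta$ on $\W$, given by
\[
\alpha_a=(1\,2)(3\,4),\quad\alpha_b=(1\,3)(2\,4),\qquad\beta_a=(1\,2),\quad\beta_b=(3\,4).
\]
The action $\alpha$ is free, whereas every letter is fixed by $\beta_a$ or by $\beta_b$.

For $k\in K$, define $k^\circ\colon\X^\omega\to\X^\omega$ by
\[k^\circ(uw\eta)=u\,\beta_k(w)\,\eta\qquad(u\in\Zz^*,\ \eta\in\X^\omega),\]
with all other points fixed. These maps form a copy $K^\circ$ of $K$. For $(h,k)\in H\times K$, set
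\begin{align*}
(h,k)(\xi)&=h(\xi),\\
(h,k)(vz\eta)&=h(v)\,z\,k^\circ(\eta),\\
(h,k)(vw\eta)&=h(v)\,\alpha_a^{\sigma(h|_v)}\alpha_k(w)\,\eta,
\end{align*}
where $\xi\in\Y^\omega$, $v\in\Y^*$ and $\eta\in\X^\omega$. This is a faithful action of $H\times K$, since $K$ is abelian and $(hh')|_v=h|_{h'(v)}h'|_v$. We abbreviate $\uu_{(h,k)}$ to $\uu_{h,k}$.

\begin{df}\label{d:G}
Let $G$ be the group of automorphisms of $\X^*$ generated by $H\times K$ and $K^\circ$. We write $\G=\G(G,\X)$, and denote its essential ideals by $\Iess$ and $\Ialg$.
\end{df}

The sections of the generators are
\[
\begin{array}{lll}
(h,k)|_y=(h|_y,k),\quad&(h,k)|_z=k^\circ,\quad&(h,k)|_w=1,\\[2pt]
k^\circ|_y=1,&k^\circ|_z=k^\circ,&k^\circ|_w=1.
\end{array}
\]
Hence $G$ is self-similar, and it is an automaton group whenever $H$ is one. Each generator preserves the subsets $\Y$, $\Zz$ and $\W$ of $\X$. Consequently,
\begin{equation}\label{e:sections}
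g|_y\in H\times K,\qquad g|_z\in K^\circ,\qquad g|_w=1\qquad\text{for all }g\in G.
\end{equation}

\begin{prop}\label{p:isotropy}
If all isotropy groups of $\G(H,\Y)$ are abelian, then so are those of $\G$.
\end{prop}

\begin{proof}
Let $\xi\in\X^\omega$. Suppose first that $\xi$ contains infinitely many letters from $\W$, or infinitely many occurrences of words $zy$. By~\eqref{e:sections}, every element of $G$ has trivial sections at $w$ and at $zy$. So every germ at $\xi$ is the germ of some $s_us_v^*$. If such a germ fixes $\xi$ and has degree zero, then $u=v$. Thus the degree embeds the isotropy group in $\Z$.

Otherwise $\xi$ has a suffix in $\Y^\omega$ or in $\Zz^\omega$. Deleting a prefix does not change the isotropy group up to isomorphism, so we may assume that $\xi$ lies in one of these two sets.

Let $\xi\in\Y^\omega$. By~\eqref{e:sections}, each element of the isotropy group is the germ of some $s_u\uu_{h,k}s_v^*$, where $u,v\in\Y^*$ are prefixes of $\xi$. The assignment $s_u\uu_hs_v^*\mapsto s_u\uu_{h,1}s_v^*$ respects products and restriction to smaller cylinders, because $(h,1)|_y=(h|_y,1)$. It therefore induces a homomorphism between the isotropy groups of $\G(H,\Y)$ and $\G$ at $\xi$. Moreover, $\uu_{1,k}$ commutes with all $s_y$, $s_y^*$ and $\uu_{h,1}$. So the isotropy group of $\G$ at $\xi$ is a quotient of $\G(H,\Y)_\xi^\xi\times K$, which is abelian.

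For $\xi\in\Zz^\omega$, apply the same argument with the trivial group over $\Zz$ in place of $(H,\Y)$, and with $k^\circ$ in place of $(1,k)$. It shows that the isotropy group is a quotient of $K$ or of $\Z\times K$.
\end{proof}

\section{The ideals of $\C(G,\X)$}

Consider the projection
\[q=\tfrac14(1-\uu_{a^\circ})(1-\uu_{b^\circ}).\]
Each letter of $\Y\cup\W$ is fixed, with trivial section, by $a^\circ$ or by $b^\circ$. Therefore
\begin{equation}\label{e:q}
qs_y=0,\qquad qs_w=0,\qquad qs_z=s_zq,
\end{equation}
and so
\begin{equation}\label{e:q2}
q=\sum_{u\in\Zz^m}s_uqs_u^*\qquad\text{for all }m\geq0.
\end{equation}
By~\eqref{e:q2}, the function $q$ vanishes on every germ whose source is outside the nowhere dense set $\Zz^\omega$. The source map is open, so $q\in\Ialg$. At a point of $\Zz^\omega$ the four elements of $K^\circ$ have distinct germs, since $k^\circ|_z=k^\circ$. Hence $q\neq0$ and $\|q\|_\infty=1/4$.

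The group $H\times K$, on the other hand, supports no singular functions.

\begin{lma}\label{l:nonsingular}
Let $H_0\leq H$ be topologically free, and let $f=\sum c_{h,k}\uu_{h,k}$ be a finite sum over $H_0\times K$. If $fs_v\in\Ialg$ for some $v\in\Y^*$, then all $c_{h,k}$ are zero.
\end{lma}

\begin{proof}
After extending $v$, we may assume that it separates the elements $h$ occurring in the sum. Fix $w\in\W$. Since $\alpha$ is free, the words $(h,k)(vw)$ belonging to different terms are distinct. They have the same length, and $(h,k)|_{vw}=1$. Therefore
\[c_{h,k}\cdot1=s_{(h,k)(vw)}^*\,f\,s_{vw}\in\Ialg.\]
As $1$ is not singular, $c_{h,k}=0$.
\end{proof}

\begin{prop}\label{p:algebraic}
Suppose that $H$ is topologically free. Then $\Ialg$ is spanned by the elements $s_uqs_v^*$ with $u,v\in\X^*$, and it is the only nonzero proper ideal of $\C(G,\X)$.
\end{prop}

\begin{proof}
Let $f\in\Ialg$. To show that $f$ is in the stated span, we may assume that it is homogeneous, say of degree $j$. Write $f=\sum_ic_is_{u_i}\uu_{g_i}s_{v_i}^*$ with $|u_i|-|v_i|=j$, and choose $m>\max_i|v_i|$. Then
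\[f=\sum_{u\in\X^{m+j},\,v\in\X^m}s_uf_{u,v}s_v^*,\qquad\text{where } f_{u,v}=s_u^*fs_v\in\Ialg.\]
Each $f_{u,v}$ is a linear combination of sections of the $g_i$ at nonempty suffixes of $v$. We apply~\eqref{e:sections} to the last letter of $v$.

If this letter is in $\W$, then $f_{u,v}$ is a singular scalar, and hence zero. If it is in $\Y$, then $f_{u,v}=0$ by Lemma~\ref{l:nonsingular}. If it is in $\Zz$, then $f_{u,v}=\sum_kc'_k\uu_{k^\circ}$ for some scalars $c'_k$. In this case all $s_{w'}^*f_{u,v}s_w$ are singular scalars, so $\sum_kc'_k\beta_k=0$ on $\C^\W$. The representation $\beta$ contains every character of $K$ except the one sending both $a$ and $b$ to $-1$. Thus $f_{u,v}\in\C q$, which proves the first assertion.

Every proper ideal lies in $\Ialg$. It remains to show that a nonzero ideal $I\subseteq\Ialg$ contains $q$. Put $e_m=\sum_{u\in\X^m}s_uqs_u^*$. By~\eqref{e:q2}, we have $e_ms_uq=s_uq$ for $m\geq|u|$. Hence a nonzero $f\in I$ satisfies $f=e_mfe_m$ for large $m$, and so $qs_u^*fs_vq\neq0$ for some $u,v$. Thus $qIq$ is a nonzero ideal of $q\C(G,\X)q=q\Ialg q$.

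By the first assertion and~\eqref{e:q}, this corner is spanned by the elements $s_uqs_v^*$ with $u,v\in\Zz^*$. It is therefore generated by the two elements $s_zq$ and their adjoints. These satisfy the relations of the Leavitt algebra $L_2$, with unit $q$. Since $L_2$ is simple, so is the corner, and $q\in I$.
\end{proof}

\section{The algebraic essential ideal is not dense}

The group $H$ acts on the double cover $\Omega_n=\Y^n\times\Z/2$ of the $n$th level of the tree by
\[h(v,i)=(h(v),\,i+\sigma(h|_v)).\]

\begin{df}
A finite set $S\subseteq H$ is \emph{expanding} if there exists $\ep>0$ such that
\begin{equation}\label{e:gap}
\sum_{h\in S}\|h\varphi-\varphi\|^2\geq\ep\|\varphi\|^2
\end{equation}
for all $n\geq0$ and all $\varphi\in\ell^2(\Omega_n)$ orthogonal to the constants.
\end{df}

Pulling functions back to $\Omega_n$ shows that~\eqref{e:gap} then also holds for all $\varphi\in\ell^2(\Y^n)$ orthogonal to the constants.

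\begin{lma}\label{l:regular}
If $S$ is expanding and $H_0=\langle S\rangle$ is topologically free, then~\eqref{e:gap} holds for all $\varphi\in\ell^2(H_0)$.
\end{lma}

\begin{proof}
We may assume that $\varphi$ has finite support $F$. For large $n$, choose $v\in\Y^n$ separating $F\cup SF$, and put $\varphi_n=\sum_{h\in F}\varphi(h)\delta_{h(v)}\in\ell^2(\Y^n)$. Neither side of~\eqref{e:gap} changes when $\varphi$ is replaced by $\varphi_n$. The projection of $\varphi_n$ onto the constants has norm at most $d^{-n/2}\|\varphi\|_1$. Now let $n\to\infty$.
\end{proof}

Define
\[t=d^{-1/2}\sum_{y\in\Y}s_y\qquad\text{and}\qquad p_n=t^nqt^{*n}=d^{-n}\sum_{u,v\in\Y^n}s_uqs_v^*.\]
Then $t$ is an isometry, and $qt=0$ by~\eqref{e:q}. So $p_0,p_1,\ldots$ are pairwise orthogonal nonzero projections in $\Ialg$. Let
\[p=\sum_{n\geq0}p_n,\]
where the sum converges strongly on $\ell^2(\G)$. It does not converge in norm, but the spectral gap nevertheless puts $p$ in the reduced $C^*$-algebra.

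\begin{prop}\label{p:projection}
Suppose that $S$ is expanding and that $H_0=\langle S\rangle$ is topologically free. Then $p$ belongs to the $C^*$-algebra generated by $\{\uu_{h,k}\mid h\in H_0,\ k\in K\}$, and $p$ is singular. Moreover, $\uu_{h,k}p=\pm p$ for all $(h,k)\in H\times K$.
\end{prop}

\begin{proof}
Consider the commuting elements
\[\Delta=\sum_{h\in S}(1-\uu_{h,1})^*(1-\uu_{h,1})\qquad\text{and}\qquad\tilde q=\tfrac14(1-\uu_{1,a})(1-\uu_{1,b}),\]
and let $P$ be the projection of $\ell^2(\G)$ onto $\ker\Delta$. We will show that the spectrum of $\Delta$ lies in $\{0\}\cup[\ep,\infty)$ and that $\tilde qP=p$. The first assertion then follows by continuous functional calculus.

Decompose
\[\ell^2(\G)=\Hh_\infty\oplus\bigoplus_{n\geq0}\bigl(\Hh_n^\W\oplus\Hh_n^\Zz\bigr)\]
according to whether the range of a germ lies in $\Y^\omega$, in $\Y^n\W\X^\omega$ or in $\Y^n\Zz\X^\omega$. Each summand is invariant under $H\times K$. By~\eqref{e:q2}, the projection $p_n$ vanishes on all summands other than $\Hh_n^\Zz$. We treat the three kinds of summand in turn.

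If $h\in H_0$ and $(h,1)$ has trivial germ at a point of $\Y^\omega$, then $h$ fixes a cylinder of $\Y^\omega$ pointwise, so $h=1$. Hence $H_0$ permutes the standard basis of $\Hh_\infty$ freely. By Lemma~\ref{l:regular}, we have $\Delta\geq\ep$ on $\Hh_\infty$, and so $P=0$ there.

The unitary $\delta_{vw}\otimes\psi\mapsto s_{vw}\psi$ identifies $\ell^2(\Y^n\times\W)\otimes\ell^2(\G)$ with $\Hh_n^\W$. Since $(h,k)|_{vw}=1$, the group $H\times K$ acts on the first factor only. As an $H$-set, $\Y^n\times\W$ is the union of two copies of $\Omega_n$, namely $\Y^n\times\{1,2\}$ and $\Y^n\times\{3,4\}$. So $\Delta$ has no spectrum in $(0,\ep)$ on $\Hh_n^\W$, and $P$ projects the first factor onto the functions that are constant on each copy. The element $(1,a)$ preserves both copies. Hence $\uu_{1,a}P=P$, and $\tilde qP=0$ on $\Hh_n^\W$.

In the same way, identify $\Hh_n^\Zz$ with $\ell^2(\Y^n)\otimes\ell^2(\Zz)\otimes\ell^2(\G)$. Since $\uu_{h,k}s_{vz}=s_{h(v)z}\uu_{k^\circ}$, the operator $\uu_{h,k}$ becomes $h\otimes1\otimes\uu_{k^\circ}$. Again $\Delta$ has no spectrum in $(0,\ep)$. This time $\tilde qP=\Pi_n\otimes1\otimes q$, where $\Pi_n$ is the projection onto the constants. On the other hand,
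\[p_ns_{vz}=d^{-n}\sum_{u\in\Y^n}s_uqs_z=d^{-n}\sum_{u\in\Y^n}s_{uz}q\qquad(v\in\Y^n).\]
So $p_n$ is also equal to $\Pi_n\otimes1\otimes q$ on $\Hh_n^\Zz$. This proves that $\tilde qP=p$. As $h\Pi_n=\Pi_n$ and $\uu_{k^\circ}q=\pm q$, it also proves that $\uu_{h,k}p=\pm p$.

Finally, strong convergence gives $p(\gamma)=\sum_np_n(\gamma)$ for every germ $\gamma$. If $p_n(\gamma)\neq0$, then $\mathsf s(\gamma)\in\Y^n\Zz^\omega$. So the source of every germ in the support of $p$ lies in the nowhere dense set $(\Y\cup\Zz)^\omega$, and $p$ is singular.
\end{proof}

\begin{thm}\label{t:general}
Suppose that $H$ is topologically free and contains an expanding set. Let $\bar I$ be the closure of $\Ialg$ in $C^*_r(\G)$. Then:
\begin{enumerate}
\item $\Ialg$ is the only nonzero proper ideal of $\C(G,\X)$;
\item $p$ is a projection in $\Iess$ at distance $1$ from $\Ialg$;
\item the corner of $C^*_r(\G)/\bar I$ cut out by $p$ is isomorphic to $C(\T)$.
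\end{enumerate}
In particular, there is a continuum of closed ideals of $C^*_r(\G)$ between $\bar I$ and $\Iess$.
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{p:algebraic}, and $p\in\Iess$ by Proposition~\ref{p:projection}. If $n>|v|$, then $s_v^*t^n$ is a scalar multiple of $t^{n-|v|}$, and so $qs_v^*t^n=0$. It follows from Proposition~\ref{p:algebraic} that each $f\in\Ialg$ satisfies $fp_n=0$ for large $n$. For such $n$,
\[\|p-f\|\geq\|(p-f)p_n\|=\|p_n\|=1,\]
which proves (2).

For (3), put $V=tp$. From $p=q+tpt^*$ and $qt=0$ we obtain
\[pV=V=Vp,\qquad V^*V=p,\qquad VV^*=p-q.\]
Thus the image of $V$ is a unitary in the corner, and $V^m=t^mp$ for $m\geq0$, with the convention $V^0=p$. We claim that this unitary generates the corner.

Write $\equiv$ for congruence modulo $\bar I$. Since $p-t^mpt^{*m}=p_0+\cdots+p_{m-1}$, we have $p\equiv t^mpt^{*m}$ for all $m$. For $v\in\X^m$ the element $s_v^*t^m$ is a scalar, so $s_v^*p$ is congruent to a multiple of $pt^{*m}$. For $g\in G$ we have $t^*\uu_gt=d^{-1}\sum_y\uu_{g|_y}$, and hence
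\[p\uu_gp\equiv tp\,(t^*\uu_gt)\,pt^*=d^{-1}\sum_{y\in\Y}tp\,\uu_{g|_y}\,pt^*.\]
By~\eqref{e:sections} and Proposition~\ref{p:projection}, each summand is $\pm tpt^*\equiv\pm p$. Combining these observations, $p\,s_u\uu_gs_v^*\,p$ is congruent to a multiple of $t^{|u|}pt^{*|v|}=V^{|u|}V^{*|v|}$. The claim follows.

The gauge action preserves $\bar I$. It fixes $p$ by Proposition~\ref{p:projection}, and $T_\zeta(V)=\zeta V$. The spectrum of the generating unitary is therefore invariant under rotations. It is nonempty by (2), so it equals $\T$. This proves (3).

Distinct closed ideals of a corner generate distinct closed ideals of the ambient $C^*$-algebra. Here they all lie in $\Iess/\bar I$, because $p\in\Iess$.
\end{proof}

\begin{rem}
The functions $p_n$ have disjoint supports, and $\|p_n\|_\infty=d^{-n}/4$. So $p$ is a uniform limit of elements of $\Ialg$, unlike the singular elements constructed in~\cite{MS}.

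Furthermore, let $f,f'\in\C(G,\X)$ and let $x$ be a unit. The vector $f'\delta_x$ is finitely supported, so $fpf'$ agrees on $\G_x$ with $f(p_0+\cdots+p_m)f'\in\Ialg$ for large $m$. Hence the ideals just constructed all have the same closed image as $\bar I$ under restriction to $C^*_r(\G_x^x)$. By~\cite{GH}, this cannot happen for distinct ideals of an amenable second countable groupoid.
\end{rem}

\section{Examples}

We now produce an automaton group $H$ satisfying the hypotheses of both Proposition~\ref{p:isotropy} and Theorem~\ref{t:general}.

Let $B$ be the algebra of Hamilton quaternions over $\Q$, let $N$ be its reduced norm, and let $R\subseteq B$ be the Hurwitz order. Fix an isomorphism $R\otimes\Z_3\cong M_2(\Z_3)$, where $\Z_3$ denotes the $3$-adic integers. It takes $N$ to the determinant, and it embeds
\[\Gamma=\{g\in R[1/5]\mid N(g)=1\}\]
in $\mathrm{SL}_2(\Z_3)$. We need two classical facts about $\Gamma$.
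\begin{itemize}
\item[(SA)] The group $\Gamma$ is dense in $\mathrm{SL}_2(\Z_3)$.
\item[($\tau$)] There are a finite subset $S$ of $\Gamma$ and $\ep>0$ with the following property. In every unitary representation of $\Gamma$ that factors through some $\mathrm{SL}_2(\Z/3^n)$ and has no nonzero invariant vector, every vector satisfies~\eqref{e:gap}.
\end{itemize}
The first is strong approximation, which applies because $B$ splits at $5$; see~\cite[Chapter~28]{Voight}. The second is property $(\tau)$ for congruence subgroups. It follows from the theorem that the quotients of the $6$-regular tree by these subgroups are Ramanujan graphs; see~\cite{LPS} and~\cite[Sections~4.3 and~7.3]{Lub}.

\begin{prop}\label{p:quaternion}
There are a topologically free automaton group $(H,\Y)$ with $|\Y|=3$ and a homomorphism $\sigma\colon H\to\Z/2$ such that $H$ contains an expanding set and all isotropy groups of $\G(H,\Y)$ are abelian.
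\end{prop}

\begin{proof}
Let $\Lambda$ be the image of $R[1/15]^\times$ in $\mathrm{PGL}_2(\Q_3)$. It acts on the $4$-regular Bruhat--Tits tree, and on its boundary $\mathbb P^1(\Q_3)$ by M\"obius transformations. Let $o$ be the vertex with stabilizer $\mathrm{PGL}_2(\Z_3)$. Each ball of $\Q_3$ is the set of ends lying beyond a unique oriented edge, and the edge belonging to $\Z_3$ terminates at $o$. Define $\sigma\colon\Lambda\to\Z/2$ to be the parity of the $5$-adic valuation of $N$.

The group $R^\times$ has order $24$, and the kernel of $\mathrm{SL}_2(\Z_3)\to\mathrm{SL}_2(\Z/3)$ is torsion-free. So $R^\times$ maps onto $\mathrm{SL}_2(\Z/3)$, and it is transitive on the four neighbors of $o$. The quaternion $1+i+j$ has norm $3$, so it moves $o$ to a neighbor. It follows that $R[1/3]^\times$ is transitive on oriented edges.

For $y\in\Y=\{0,1,2\}$, we can therefore choose $\theta_y\in R[1/3]^\times$ with $\theta_y(\Z_3)=y+3\Z_3$. For $v=y_1\cdots y_n$, put $\theta_v=\theta_{y_1}\cdots\theta_{y_n}$. The sets $\theta_v(\Z_3)$ with $v\in\Y^n$ are the balls of radius $3^{-n}$ in $\Z_3$, and this identifies $\Y^\omega$ with $\Z_3$.

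Let $\tilde H$ be the stabilizer of $\Z_3$ in $\Lambda$. It acts by automorphisms on $\Y^*$. A nontrivial M\"obius transformation has at most two fixed points, so this action is faithful and topologically free. It is self-similar, because
\begin{equation}\label{e:theta}
h|_y=\theta_{h(y)}^{-1}\,h\,\theta_y\in\tilde H.
\end{equation}
Since $\sigma(\theta_y)=0$, we have $\sigma(h|_v)=\sigma(h)$ for all $v\in\Y^*$.

We next find an expanding subset of $\tilde H$. Let $\Gamma_0\leq\Gamma$ consist of the matrices that are upper triangular modulo $3$. Its image lies in $\tilde H\cap\ker\sigma$, and its action on $\Y^n$ depends only on the matrix entries modulo $3^n$. By (SA), the closure of $\Gamma_0$ contains all translations of $\Z_3$, so $\Gamma_0$ is transitive on $\Y^n$. Since $\Gamma_0$ is a congruence subgroup of finite index, inducing representations to $\Gamma$ shows that it also satisfies ($\tau$), for some finite set $S_0\subseteq\Gamma_0$. The quaternion $1+2i$ has norm $5$, so it fixes $o$. Multiplying it by a suitable element of $R^\times$ gives $h_0\in\tilde H$ with $\sigma(h_0)=1$.

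Let $\chi$ be the function $(v,i)\mapsto(-1)^i$ on $\Omega_n$. Then $h\chi=(-1)^{\sigma(h)}\chi$ for all $h\in\tilde H$. So there is an $\tilde H$-invariant orthogonal decomposition
\[\ell^2(\Omega_n)=\C1\oplus\C\chi\oplus E_n.\]
By transitivity, $E_n$ has no nonzero $\Gamma_0$-invariant vector. Thus $S_0$ satisfies~\eqref{e:gap} on $E_n$, with a constant independent of $n$. As $h_0\chi=-\chi$, the set $S$ consisting of $h_0$ and the image of $S_0$ is expanding.

For $m\geq0$, let $A_m$ be the set of elements of $\tilde H$ having a representative in $R[1/3]$ whose norm has $5$-adic valuation at most $m$. These sets exhaust $\tilde H$, and by~\eqref{e:theta} each is closed under taking sections. Each is also finite. Indeed, $\tilde H$ fixes $o$, so after scaling by a power of $3$ such a representative lies in $R[1/3]\cap\mathrm{GL}_2(\Z_3)\subseteq R$. Its norm is then at most $5^m$, and $N$ is positive definite. Choose $m$ with $S\subseteq A_m$, and put $H=\langle A_m\rangle$. This is a topologically free automaton group containing $S$.

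Finally, the map $s_u\uu_hs_v^*$ is a restriction of $\theta_uh\theta_v^{-1}\in\Lambda$, and a M\"obius transformation is determined by any one of its germs. So the isotropy group of $\G(H,\Y)$ at $\xi$ embeds in the stabilizer of $\xi$ in $\Lambda$. Regard $\xi$ as a line in $\Q_3^2$. The elements of $B$ preserving this line form a subalgebra, which is proper because $B$ spans $M_2(\Q_3)$. A proper subalgebra of a quaternion division algebra is commutative. Hence the stabilizer is abelian.
\end{proof}

Applying Proposition~\ref{p:isotropy} and Theorem~\ref{t:general} to this group, we obtain our main result.

\begin{thm}\label{t:main}
There is an automaton group $(G,\X)$ with $|\X|=9$ whose groupoid $\G$ has the following properties.
\begin{enumerate}
\item All isotropy groups of $\G$ are abelian.
\item The only nonzero proper ideal of $\C(G,\X)$ is $\Ialg(\G)$.
\item The ideal $\Iess(\G)$ contains a projection at distance $1$ from $\Ialg(\G)$, and there is a continuum of closed ideals of $C^*_r(\G)$ between $\Ialg(\G)$ and $\Iess(\G)$.
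\end{enumerate}
\end{thm}

If one does not ask about the isotropy, a recent theorem gives a small explicit automaton. Note that when $\Y=\{0,1\}$, there is a natural choice of $\sigma$: put $\sigma(h)=1$ exactly when $h$ exchanges the two letters. The $H$-set $\Omega_n$ is then just $\Y^{n+1}$.

\begin{eg}
The Bellaterra group $H$ is generated by the involutions
\[
\begin{array}{ll}
h_1(0\eta)=1h_3(\eta),\quad&h_1(1\eta)=0h_3(\eta),\\
h_2(0\eta)=0h_1(\eta),&h_2(1\eta)=1h_2(\eta),\\
h_3(0\eta)=0h_2(\eta),&h_3(1\eta)=1h_1(\eta).
\end{array}
\]
It is the free product of the three groups $\langle h_i\rangle$; see~\cite[Section~1.10]{Nek05}. The recursion shows that each section of a product of two distinct generators is again such a product. Hence the sections of a reduced word are reduced words of the same length, and $H$ is topologically free.

Kharlampovich and Vdovina~\cite{KV} proved that, for every $n$, the operator $h_1+h_2+h_3$ has norm at most $2\sqrt2$ on the orthogonal complement of the constants in $\ell^2(\Y^n)$. So $\{h_1,h_2,h_3\}$ is expanding, with $\ep=6-4\sqrt2$. Theorem~\ref{t:general} therefore applies to the automaton over eight letters with the eight states $(h_1,1)$, $(h_2,1)$, $(h_3,1)$, $(1,a)$, $(1,b)$, $a^\circ$, $b^\circ$ and $1$.
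\end{eg}

To make the isotropy finite, we start from a free action and pass to an open subgroupoid.

\begin{thm}\label{t:finite}
There is an effective second countable ample groupoid $\mathcal K$, all of whose isotropy groups have order at most four, such that $\Ialg(\mathcal K)$ is not dense in $\Iess(\mathcal K)$.
\end{thm}

\begin{proof}
Let $H_0$ be the kernel of $\mathrm{SL}_3(\Z)\to\mathrm{SL}_3(\Z/2)$. It has property (T); see~\cite[Chapter~1]{BHV}. Its reductions modulo powers of $2$ are finite $2$-groups, so it has a chain of normal subgroups of indices $1,2,4,\ldots$ with trivial intersection. Identify the coset tree of this chain with $\Y^*$, where $\Y=\{0,1\}$. Then $H_0$ is transitive on each level and acts freely on $\Y^\omega$.

Let $H$ be the countable self-similar group generated by all sections of elements of $H_0$, with the natural choice of $\sigma$. Since $\Omega_n=\Y^{n+1}$, property (T) shows that a finite generating set of $H_0$ is expanding. So Proposition~\ref{p:projection} applies.

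Let $\mathcal K\subseteq\G$ be the groupoid of germs of $H_0\times K$ on $\X^\omega$. It is an open subgroupoid, and it is effective. The stabilizer of a point of $\Y^\omega$ is $K$. An element fixing $vw\eta$, with $v\in\Y^*$, has trivial germ there. The germ of an element $(h,k)$ fixing $vz\eta$ depends only on $k$. Thus every isotropy group of $\mathcal K$ has order at most four.

As a representation of $\C\mathcal K$, the space $\ell^2(\G)$ is a direct sum of regular representations of $\mathcal K$, and all of them occur. Extension by zero therefore identifies $C^*_r(\mathcal K)$ with the closure of $\C\mathcal K$ in $C^*_r(\G)$, and it does not affect singularity. By Proposition~\ref{p:projection}, we have $p\in\Iess(\mathcal K)$.

Now let $f\in\Ialg(\mathcal K)$. For large $m$, we can write $f=\sum_{v\in\X^m}f_vs_vs_v^*$, where each $f_v$ is a linear combination of the $\uu_{h,k}$ with $h\in H_0$. For $v\in\Y^m$, the element $f_vs_v=fs_v$ is singular, so $f_v=0$ by Lemma~\ref{l:nonsingular}. Hence $ft^m=0$, and
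\[\|p-f\|\geq\|(p-f)p_m\|=\|p_m\|=1.\qedhere\]
\end{proof}

\end{document}
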